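\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\title[Boundary singularities by barriers]{A short construction of boundary singularities for the Lane--Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\Omega\subset\RR^N$ be a smooth bounded domain and let $0\le k\le N-2$. Del Pino, Musso and Pacard showed that, for $p$ in an interval starting at $\frac{N-k+1}{N-k-1}$, the Dirichlet problem for $\Delta u+u^p=0$ has positive very weak solutions which blow up on a prescribed $k$-dimensional submanifold of $\partial\Omega$, or on countably many of them. We give a short proof, which is the same at the critical exponent and above it. A logarithmic substitution produces the model singularity, and an explicit barrier replaces the linear theory in weighted spaces. For countable families, the original assertion on non-tangential vanishing needs a correction, and we prove it in its optimal form.
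\end{abstract}

\maketitle

\section{Introduction and main results}

Consider, in a smooth bounded domain $\Omega\subset\RR^N$, $N\ge2$, the problem
\begin{equation}\label{P}
\Delta u+u^p=0,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega ,
\end{equation}
with $p>1$. Write $d(x)=\dist(x,\partial\Omega)$. A \emph{very weak solution} of \eqref{P} is a positive $u\in C^\infty(\Omega)$ such that $u$ and $d\,u^p$ are integrable and
\[
\int_\Omega(u\,\Delta\varphi+u^p\varphi)\,dx=0\qquad\text{whenever }\varphi\in C^2(\bar\Omega),\ \varphi|_{\partial\Omega}=0 .
\]
By the work of Brezis and Turner \cite{BT} and of Quittner and Souplet \cite{QS}, such solutions are classical when $p<\frac{N+1}{N-1}$. Del Pino, Musso and Pacard \cite{DMP} proved that this fails at the exponent $\frac{N+1}{N-1}$ and slightly above it, and that the singularities can be placed at will on the boundary. Our purpose is to give a simpler proof of their results.

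\begin{definition}
A function $u$ on $\Omega$ tends to $\ell$ \emph{non-tangentially} at $x_0\in\partial\Omega$ if $u(x)\to\ell$ as $x\to x_0$ within each cone of vertex $x_0$ and angle less than $\pi/2$ about the inner normal.
\end{definition}

The result for isolated singularities is the following.

\begin{theorem}[\cite{DMP}]\label{T1}
There is $p_N>\frac{N+1}{N-1}$, depending only on $N$, with the following property. If $\frac{N+1}{N-1}\le p<p_N$ and $\xi_1,\dots,\xi_m\in\partial\Omega$, then \eqref{P} has a very weak solution $u\in C^2(\bar\Omega\setminus\{\xi_1,\dots,\xi_m\})$ which tends to $+\infty$ non-tangentially at each $\xi_i$.
\end{theorem}

\subsection{Earlier constructions and the parallel with interior singularities}
The proof in \cite{DMP} follows the scheme of Pacard \cite{Pa} and Mazzeo and Pacard \cite{MP} for interior singularities. A model solution, the \emph{basic cell}, is placed along the singular set, and the error is removed by inverting a linear operator in weighted H\"older spaces. Two cells are used. The critical one comes from a reduction to the first spherical mode on a half-cylinder. The supercritical one connects a separable solution to the Poisson kernel. Each needs a linear theory and a contraction argument of its own.

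Isolated boundary singularities were classified by Bidaut-V\'eron, Ponce and V\'eron \cite{BPV}. Recently Song and Zou \cite{SZ} extended Theorem \ref{T1} up to the Sobolev exponent by a Fredholm degree argument. Ao, Katayama and Wei \cite{AKW} enlarged the supercritical range for points and for submanifolds of dimension less than $N-2$, through a non-degeneracy analysis. These works develop the gluing method further in order to reach exponents which we do not consider. Closer to our aim is the work of Chan and DelaTorre \cite{CD} on interior singularities at the critical exponent, where stability is used to carry out the gluing in weighted $L^\infty$ spaces.

\subsection{The basic cell: a slowly varying multiple of the Poisson kernel}
We use one cell for all exponents, and we do not need its exact asymptotics. For $n\ge2$ write $z=(z',z_n)\in\RR^{n-1}\times\RR$ and
\[
\kappa=(n-1)p-(n+1),
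\]
so that $\kappa=0$ corresponds to $p=\frac{n+1}{n-1}$.

\begin{proposition}\label{cell}
For each $n\ge2$ there is $p_n>\frac{n+1}{n-1}$ such that, if $\frac{n+1}{n-1}\le p<p_n$ and $\la>0$ is small, the equation $\Delta U+|U|^{p-1}U=0$ has a $C^2$ solution in $\{0<|z|<1\}$ of the form
\[
U_\la(z)=\frac{z_n}{|z|^n}\,\omega_\la(z),
\]
where $\omega_\la$ depends only on $|z'|$ and $|z_n|$, and
\begin{equation}\label{om}
\tfrac{\la}{3}\,|z|^{1/4}\le\omega_\la\le3\la,\qquad
\omega_\la^{p-1}\le2^{-10}|z|^\kappa,\qquad
\lim_{z\to0}\omega_\la(z)=0 .
\end{equation}
Moreover, for $0<|z|\le\frac12$ and with $C$ independent of $\la$,
\begin{equation}\label{der}
|U_\la|^{p-1}\le 2^{-10}|z|^{-2},\qquad
|\nabla U_\la|+|z|\,|\nabla^2U_\la|\le C\la|z|^{-n}.
\end{equation}
\end{proposition}

\subsection{Prescribed singular sets: the general statements}
As in the construction of \cite{DMP}, submanifolds are smooth, embedded, compact and without boundary. In dimension $0$ they are finite sets. Theorem \ref{T1} is then the case $k=0$ of the next result.

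\begin{theorem}[\cite{DMP}]\label{T2}
Let $0\le k\le N-2$ and $\frac{N-k+1}{N-k-1}\le p<p_{N-k}$. For every $k$-dimensional submanifold $S$ of $\partial\Omega$, problem \eqref{P} has infinitely many very weak solutions $u\in C^2(\bar\Omega\setminus S)$ which tend to $+\infty$ non-tangentially at every point of $S$.
\end{theorem}

Here, as in \cite{DMP}, the number $p_{N-k}$ is not computed and depends only on $N-k$. The \emph{singular set} of a solution consists of the boundary points near which it is not $C^2$ up to the boundary.

\begin{theorem}\label{T3}
Let $k$ and $p$ be as in Theorem \ref{T2}. Let $S=\bigcup_iS_i$ be a finite or countable union of disjoint $k$-dimensional submanifolds, which is a dense subset of a nonempty closed set $\mathcal A\subset\partial\Omega$. Let $G\subset\partial\Omega$ be any $G_\delta$ set containing $S$. Then \eqref{P} has infinitely many very weak solutions $u$ whose singular set is exactly $\mathcal A$ and such that
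\begin{align*}
u&\to+\infty&&\text{non-tangentially at every point of }S,\\
u&\to0&&\text{non-tangentially at every point of }\partial\Omega\setminus G .
\end{align*}
\end{theorem}

Since $S$ has surface measure zero, $G$ can always be chosen of measure zero.

Theorem 1.3 of \cite{DMP} (arXiv version) asserts the above with $G=S$. This is true when $S$ is a $G_\delta$ set, by Theorem \ref{T3}, and it is false otherwise. Indeed, let $\nu$ be the inner normal. For any $u\in C(\Omega)$ and any large $j_0$, the set
\[
\Big\{y\in\partial\Omega:\limsup_{t\downarrow0}u(y+t\nu(y))=+\infty\Big\}
=\bigcap_{j\ge j_0}\ \bigcup_{0<t<1/j}\{y: u(y+t\nu(y))>j\}
\]
is a $G_\delta$, and $u$ has non-tangential limit $0$ at none of its points. So if $u$ blows up on $S$, some $G_\delta$ set containing $S$ has to be excluded, and Theorem \ref{T3} is optimal. For example, a countable dense subset of $\partial\Omega$ is not a $G_\delta$, by Baire's theorem.

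\medskip
The proof has two ingredients. In \S2 we construct the cell by solving for $\log\omega_\la$. In \S3 we surround a sum of cells by a subsolution and a supersolution. Apart from standard elliptic estimates \cite{GT}, we use only the Schauder--Tychonoff theorem and monotone iteration.

Several devices are borrowed. The Kelvin transform followed by a lifting to $\RR^{n+2}$ is used for this problem in \cite[\S2.2]{AKW}, where the cell is then obtained from the separable solution and its stability. Solving $-\Delta v=|\nabla v|^2+V$ through a pointwise bound on $\nabla v$, to obtain positive solutions of a Schr\"odinger equation, is the approach of Hansson, Maz'ya and Verbitsky \cite{HMV}. That the square root of a superharmonic function yields a Hardy weight is well known; see \cite{DFP}. The Fermi coordinates, and the addition of the $S_i$ one at a time, are as in \cite{DMP}.

\section{The flat case: proof of Proposition \ref{cell}}

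We shall choose $p_n$ so that $0\le\kappa<\frac1{n-1}$, and we assume this from now on. Then
\begin{equation}\label{range}
\frac2{n-1}\le p-1\le3,\qquad \frac2{p-1}=n-1-\frac\kappa{p-1}\ge n-\frac32 .
\end{equation}

We work in $\RR^{n+2}$, with points $\zeta=(\zeta',\zeta'')\in\RR^{n-1}\times\RR^3$, and call a function \emph{symmetric} if it depends only on $|\zeta'|$ and $|\zeta''|$. Put
\[
\jp\zeta=\max\{1,|\zeta|\},\qquad K(\zeta)=|\zeta''|^{p-1}\jp\zeta^{\kappa-p-1}\le\jp\zeta^{\kappa-2}.
\]
The cell will come from a solution of $-\Delta e^v=Ke^{pv}$ in $\{|\zeta|>1\}$. We write this as an equation for $v$ and truncate it at a small level $\eta$:
\begin{equation}\label{ric}
-\Delta v=\mathcal F(v):=|\nabla v|^2+K\min\big\{e^{(p-1)v},\,\eta^2\jp\zeta^{-\kappa}\big\}\qquad\text{in }\RR^{n+2}.
\end{equation}
The first lemma solves \eqref{ric}, and the second removes the truncation.

\begin{lemma}\label{L1}
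There is $\eta=\eta(n)\in(0,\frac1{32}]$ such that, for every $\la>0$, equation \eqref{ric} has a symmetric $C^2$ solution with
\begin{equation}\label{X}
v(0)=\log\la,\qquad|\nabla v|\le\eta\jp\zeta^{-1}.
\end{equation}
\end{lemma}

\begin{lemma}\label{L2}
There is $\kappa_n\in(0,\frac1{n-1}]$, depending only on $n$, such that if $0\le\kappa<\kappa_n$ and $(3\la)^{p-1}<\eta^2$, this solution satisfies
\[
e^v\le3\la,\qquad e^{(p-1)v}<\eta^2|\zeta|^{-\kappa}\ \text{ for }|\zeta|\ge1,\qquad\lim_{|\zeta|\to\infty}v=-\infty .
\]
\end{lemma}

We first show how the proposition follows.

\medskip\noindent{\bf Conclusion of the proof of Proposition \ref{cell}.}
Let $p_n=\frac{n+1+\kappa_n}{n-1}$. By the lemmas, $-\Delta e^v=Ke^{pv}$ for $|\zeta|>1$. For $y\in\RR^n$ set $V(y)=y_ne^{v(y,0,0)}$. The radial Laplacian of $\RR^3$ is $f\mapsto s^{-1}(sf)''$, and $\kappa-p-1=(n-2)p-(n+2)$. Therefore
\[
-\Delta V=-y_n(\Delta e^v)(y,0,0)=|y|^{(n-2)p-(n+2)}|V|^{p-1}V\qquad\text{for }|y|>1 .
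\]
Hence the Kelvin transform $U_\la(z)=|z|^{2-n}V(z/|z|^2)$ solves $\Delta U+|U|^{p-1}U=0$ for $0<|z|<1$. It has the stated form, with $\omega_\la(z)=\exp v(z/|z|^2,0,0)$.

By \eqref{X} we have $v\ge\log\la-\eta-\eta\log|\zeta|$ for $|\zeta|\ge1$, which gives the lower bound in \eqref{om}. The rest of \eqref{om} is Lemma \ref{L2}. The first bound in \eqref{der} follows, because $(n-1)(p-1)=2+\kappa$.

Finally, for $r\le\frac12$ the function $\hat U(y)=\la^{-1}r^{n-1}U_\la(ry)$ is bounded on $\{\frac12<|y|<2\}$, uniformly in $r$ and $\la$. There $r^2|U_\la(ry)|^{p-1}\le1$, so the equation gives $|\Delta\hat U|\le|\hat U|$ and $|\nabla\Delta\hat U|\le p|\nabla\hat U|$. Interior estimates bound first $\nabla\hat U$ and then $\nabla^2\hat U$ near $|y|=1$. This is the second bound in \eqref{der}. \qed

\medskip\noindent{\bf Proof of Lemma \ref{L1}.}
Let $\mathcal N$ be the fundamental solution of $-\Delta$ in $\RR^{n+2}$. There is $A=A(n)$ such that
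\[
\int_{\RR^{n+2}}|\nabla\mathcal N(\zeta-\sigma)|\,\jp\sigma^{-2}\,d\sigma\le A\jp\zeta^{-1}.
\]
Indeed, the integral is bounded for $|\zeta|\le1$. With $|\sigma|$ in place of $\jp\sigma$ it still converges for $\zeta\ne0$, and equals $C/|\zeta|$ by scaling.

Take $\eta=\min\{\frac1{32},\frac1{2A}\}$. The symmetric functions satisfying \eqref{X} form a nonempty closed convex subset $X$ of the Fr\'echet space $C^1_{\rm loc}(\RR^{n+2})$. For $v\in X$ we have $0\le\mathcal F(v)\le2\eta^2\jp\zeta^{-2}$, and we define
\[
\mathcal Mv(\zeta)=\log\la+\int_{\RR^{n+2}}\big[\mathcal N(\zeta-\sigma)-\mathcal N(\sigma)\big]\,\mathcal F(v)(\sigma)\,d\sigma .
\]
The integral converges since the bracket is $O(|\sigma|^{-n-1})$ at infinity. The function $\mathcal Mv$ is symmetric, $-\Delta\mathcal Mv=\mathcal F(v)$, and
\[
|\nabla\mathcal Mv|\le2A\eta^2\jp\zeta^{-1}\le\eta\jp\zeta^{-1}.
\]
Thus $\mathcal M(X)\subset X$. By interior estimates $\mathcal M(X)$ is bounded in $C^{1,1/2}_{\rm loc}$, hence relatively compact in $X$. This compactness and dominated convergence show that $\mathcal M$ is continuous. The Schauder--Tychonoff theorem gives a fixed point $v$. Since $\mathcal F(v)$ is then locally H\"older continuous, $v$ is $C^2$. \qed

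\medskip\noindent{\bf Proof of Lemma \ref{L2}.}
Let $\bar v(R)$ be the mean of $v$ on the sphere $\partial B_R$ centered at $0$. By \eqref{X}, $|v-\bar v(R)|\le\pi\eta<1$ on that sphere. By the divergence theorem,
\begin{equation}\label{flux}
-R\,\bar v'(R)=\frac1{|\partial B_1|\,R^{n}}\int_{B_R}\mathcal F(v)\ \ge0 .
\end{equation}
So $\bar v$ is nonincreasing. It follows that $v\le\log\la+1$ everywhere, which gives the first assertion, and that $v\ge\bar v(R)-1$ in $B_R$. For $R\ge1$ set
\[
b(R)=R^\kappa e^{(p-1)(\bar v(R)+1)},\qquad\text{so that}\quad e^{(p-1)v}\le R^{-\kappa}b(R)\ \text{ on }\partial B_R .
\]
Since $p-1\le3$, in $B_R$ we have
\[
e^{(p-1)v}\ge e^{-6}R^{-\kappa}b(R),\qquad\jp\zeta^{-\kappa}\ge R^{-\kappa},\qquad K\ge R^{\kappa-2}(|\zeta''|/R)^3 .
\]
Inserting these bounds in \eqref{flux}, and using $p-1\ge\frac2{n-1}$, we obtain $c=c(n)>0$ such that
\begin{equation}\label{logistic}
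\frac{R\,b'(R)}{b(R)}=\kappa+(p-1)R\,\bar v'(R)\le\kappa-c\min\{b(R),\eta^2\}.
\end{equation}
Let $\kappa_n=\min\{c\eta^2,\frac1{n-1}\}$. We have $b(1)\le(3\la)^{p-1}<\eta^2$, and \eqref{logistic} gives $b'<0$ wherever $b=\eta^2$. Hence $b<\eta^2$ on $[1,\infty)$. This proves the second assertion, and also the third if $\kappa>0$. If $\kappa=0$, then \eqref{logistic} reads $(1/b)'\ge c/R$, so $b\to0$ and again $v\to-\infty$. \qed

\section{The case of a bounded domain: proofs of Theorems \ref{T2} and \ref{T3}}

Let $n=N-k$ and $\frac{n+1}{n-1}\le p<p_n$. In \S\S3.1--3.3, $S$ is a single $k$-dimensional submanifold of $\partial\Omega$. The positive constants $c$, $C$ may depend on all the data, but not on $\la$.

\subsection{Coordinates and traces}
Take a local orthonormal frame $e_1,\dots,e_{n-1}$ of the normal bundle of $S$ in $\partial\Omega$. The points of $\bar\Omega$ near $S$ are written as
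\[
x=x'+z_n\nu(x'),\qquad x'=\exp^{\partial\Omega}_y\Big(\sum_{i<n}z_ie_i(y)\Big),\qquad y\in S,\quad z_n=d(x).
\]
Neither $|z'|$ nor $z_n$ depends on the frame. So a function $f(z)$ which depends only on these, such as $U_\la$, is well defined on the tube $T_\rho=\{|z|<\rho\}\subset\bar\Omega$ for small $\rho$. Since $\nabla z_i\cdot\nabla z_j=\delta_{ij}+O(|z|)$ and $\Delta z_i=O(1)$, the chain rule gives
\begin{equation}\label{lap}
\begin{aligned}
\Delta f&=\Delta_zf+O\big(|z|\,|\nabla_z^2f|+|\nabla_zf|\big),\\
\nabla d\cdot\nabla f&=\partial_{z_n}f+O\big(|z|\,|\nabla_zf|\big).
\end{aligned}
\end{equation}
We fix a smooth positive function $\gamma$ on $\bar\Omega\setminus S$ which equals $|z|$ near $S$. Note that $d\le C\gamma$.

Let $\psi$ solve $-\Delta\psi=1$ in $\Omega$, $\psi=0$ on $\partial\Omega$. By Hopf's lemma, near $\partial\Omega$ the quotient $\psi/d$ is smooth and positive up to the boundary.

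For $f\ge0$ in $\Omega$ put
\[
I_t(f)=\frac1t\int_{\{d<t\}}f\,dx,\qquad\|f\|=\sup_{t>0}I_t(f).
\]
We say that $f$ has \emph{zero trace} if $\|f\|<\infty$ and $I_t(f)\to0$ as $t\to0$.

\begin{lemma}\label{trace}
A positive classical solution of $\Delta u+u^p=0$ in $\Omega$ with zero trace is a very weak solution of \eqref{P}.
\end{lemma}

\noindent{\bf Proof.}
The function $u$ is smooth and integrable. Let $\theta_t=\theta(d/t)$, where $\theta$ is smooth, nondecreasing, $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$. If $\varphi\in C^2(\bar\Omega)$ vanishes on $\partial\Omega$, then $|\varphi|\le Cd$. So for small $t$ the function $\Delta(\theta_t\varphi)-\theta_t\Delta\varphi$ is $O(1/t)$, and it vanishes for $d\ge t$. Testing the equation with $\theta_t\varphi$ gives
\[
\int_\Omega\theta_t\,(u\,\Delta\varphi+u^p\varphi)=O(I_t(u))\to0 .
\]
For $\varphi=\psi$, monotone convergence yields $\int u^p\psi=\int u<\infty$, that is, $d\,u^p\in L^1(\Omega)$. For general $\varphi$ we can then use dominated convergence. \qed

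\subsection{An explicit barrier}
Define
\[
H=-\frac{\Delta\sqrt\psi}{\sqrt\psi}=\frac{|\nabla\psi|^2}{4\psi^2}+\frac1{2\psi},\qquad
\Phi=\Big(\frac H{4p}\Big)^{\frac1{p-1}}.
\]
Then $d^2H\to\frac14$ as $d\to0$. In view of \eqref{range},
\begin{equation}\label{Phi}
H\ge c\,d^{-2},\qquad\Phi\ge c\,d^{3/2-n}\qquad\text{in }\Omega .
\end{equation}
These functions do not depend on $S$, which will allow us to add the barriers of different submanifolds.

\begin{lemma}\label{barrier}
For a large constant $M$, the function $Z=\sqrt\psi\,(\gamma^{1-n}+M)$ has zero trace and satisfies in $\Omega$
\[
-\Delta Z\ge\tfrac12HZ,\qquad Z\le Cd^{3/2-n},\qquad HZ\ge c\,\gamma^{-n-1/2}.
\]
\end{lemma}

\noindent{\bf Proof.}
With $h=\gamma^{1-n}$ we have $\Delta Z+HZ=\psi^{-1/2}\operatorname{div}(\psi\nabla h)$. The first inequality therefore amounts to
\begin{equation}\label{need}
\operatorname{div}(\psi\nabla h)\le\tfrac12\,\psi H\,(h+M).
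\end{equation}
Near $S$ we have $h=|z|^{1-n}$, which satisfies $z_n\Delta_zh+\partial_{z_n}h=0$. Writing $\psi=\beta d$ and using \eqref{lap}, we find there
\[
\operatorname{div}(\psi\nabla h)=\beta\,(d\,\Delta h+\nabla d\cdot\nabla h)+d\,\nabla\beta\cdot\nabla h=O(h).
\]
As $\psi H\to\infty$ at $\partial\Omega$, \eqref{need} holds in a fixed thin tube for every $M\ge0$. Outside that tube the left side is bounded and $\psi H\ge\frac12$, so \eqref{need} holds for large $M$.

The function $Z$ is comparable to $d^{1/2}\gamma^{1-n}$. Together with $d\le C\gamma$ and \eqref{Phi}, this gives the other two inequalities. Finally, $\int_{|z'|<1}|z|^{1-n}dz'=O(\log(1/z_n))$ as $z_n\to0$, so $I_t(Z)=O(\sqrt t\,\log(1/t))$ as $t\to0$. \qed

\subsection{Adding one singularity}
In the next lemma $g$ stands for the sum of the cells already in place, $a$ is the new cell, and $w$ is the barrier which absorbs the new error.

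\begin{lemma}\label{add}
Let $\ve>0$, let $L\subset\bar\Omega\setminus S$ be compact, and let $g$ be a function on $\Omega$ which is bounded near $S$ and satisfies $0\le g\le\frac34\Phi$. There are nonnegative functions $a,w\in C^2(\Omega)\cap C(\bar\Omega\setminus S)$, with zero trace and vanishing on $\partial\Omega\setminus S$, such that
\begin{itemize}
\item[(i)] $g+a\le\frac34\Phi$ and $w\le\ve\,d^{3/2-n}$;
\item[(ii)] $-\Delta w\ge\frac12Hw$ and $|\Delta a+(g+a)^p-g^p|\le\frac14Hw$;
\item[(iii)] $\|a+w\|\le\ve$, and $a+w\le\ve$ on $L$;
\item[(iv)] $d^{\,n-3/2}a\to+\infty$ non-tangentially at every point of $S$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
Fix $w=\mu Z$, with $\mu>0$ so small that $w\le\ve d^{3/2-n}$, $\|w\|\le\ve/2$, and $w\le\ve/2$ on $L$. Fix $\rho<\frac12$ so small that, in $T_\rho\cap\Omega$,
\[
\gamma=|z|,\qquad g\le C,\qquad g\le\tfrac14\Phi,\qquad H\ge\tfrac18d^{-2}.
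\]
This is possible because $\Phi\to\infty$ at $\partial\Omega$. Let $\chi=\chi(|z|)\in[0,1]$ be a smooth cut-off function supported in $T_\rho$ and equal to $1$ on $T_{\rho/2}$. We show that $a=\chi U_\la$ has the required properties when $\la$ is small.

(i) By \eqref{der} and $p\le4$, in $T_\rho$ we have $(2a)^{p-1}\le2^{-7}d^{-2}\le H/16\le\Phi^{p-1}$. So $g+a\le\frac14\Phi+\frac12\Phi$ there, while $a=0$ elsewhere.

(ii) Let $E=\Delta a+(g+a)^p-g^p$. In $T_{\rho/2}$, \eqref{lap} and \eqref{der} give
\[
|\Delta a+a^p|\le C\gamma^{-n},\qquad
0\le(g+a)^p-a^p-g^p\le p\,g\,(g+a)^{p-1}\le C\gamma^{-2}.
\]
Thus $|E|\le C\gamma^{-n}$ there, whereas $Hw\ge c\,\gamma^{-n-1/2}$. Hence $|E|\le\frac14Hw$ in a thinner tube which does not depend on $\la$. Outside that tube $Hw\ge c$. Also $E\to0$ uniformly there as $\la\to0$, since $a\to0$ in $C^2$ and $g$ is bounded on the support of $a$.

(iii) For $s>0$, the substitution $z'=s\sigma$ gives
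\[
\int_{\RR^{n-1}}a(z',s)\,dz'=\int_{\RR^{n-1}}\frac{(\chi\omega_\la)(s\sigma,s)}{(1+|\sigma|^2)^{n/2}}\,d\sigma .
\]
By \eqref{om} this is at most $C\la$, and it tends to $0$ with $s$ by dominated convergence. So $a$ has zero trace and $\|a\|\le C\la$. Moreover $a\le C\la$ on $L$.

(iv) In a non-tangential cone at $x_0\in S$, close to $x_0$, we have $|z|\le C|x-x_0|\le Cd$. Then \eqref{om} gives $a\ge c\la\,d^{5/4-n}$. \qed

\subsection{Proof of Theorems \ref{T2} and \ref{T3}}
Theorem \ref{T2} is the case of Theorem \ref{T3} with one submanifold and $G=\mathcal A=S$, so we prove the latter.

Write $G=\bigcap_{i\ge1}O_i$, where the sets $O_i$ are open in $\partial\Omega$ and decrease. Let $L_i$ be the set of $x\in\bar\Omega$ such that
\[
\dist(x,S_i)\ge1/i\qquad\text{or}\qquad|x-y|\le i\,d(x)\ \text{ for some }y\in\partial\Omega\setminus O_i .
\]
It is compact and does not meet $S_i$. Using \eqref{Phi}, take any $\ve>0$ with $\ve d^{3/2-n}\le\frac14\Phi$.

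Start with $g_0=0$. For $i=1,2,\dots$ apply Lemma \ref{add} to $S_i$, $2^{-i}\ve$, $L_i$ and $g_{i-1}$. Call the resulting functions $a_i$, $w_i$, and put
\[
g_i=a_1+\dots+a_i,\qquad W_i=w_1+\dots+w_i .
\]
The lemma applies at each step, by (i) and because the compact set $S_i$ is disjoint from $S_1,\dots,S_{i-1}$. If the family is finite, we set $a_i=w_i=0$ once it is exhausted. Summing (ii), where the powers telescope, and using (i), we get
\[
-\Delta W_i\ge\tfrac12HW_i,\qquad|\Delta g_i+g_i^p|\le\tfrac14HW_i,\qquad g_i+W_i\le\Phi .
\]
The last bound implies $|(g_i\pm W_i)_+^p-g_i^p|\le p\,\Phi^{p-1}W_i=\frac14HW_i$. Therefore
\[
\Delta(g_i+W_i)+(g_i+W_i)^p\ \le\ 0\ \le\ \Delta(g_i-W_i)+(g_i-W_i)_+^p\qquad\text{in }\Omega .
\]

Recall that on a smooth bounded domain, for a locally Lipschitz nonlinearity, monotone iteration yields a solution between an ordered subsolution and supersolution, with any prescribed continuous boundary values lying between them \cite{Sa}. Exhaust $\Omega$ by smooth domains $\Omega_i\Subset\Omega$. We obtain solutions of
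\[
\Delta u_i+(u_i)_+^p=0\ \text{ in }\Omega_i,\qquad u_i=g_i\ \text{ on }\partial\Omega_i,\qquad|u_i-g_i|\le W_i .
\]
The maximum principle gives $u_i\ge0$, and $u_i\le\Phi$. By interior estimates a subsequence converges in $C^2_{\rm loc}(\Omega)$ to a solution $u\ge0$ of $\Delta u+u^p=0$. For every $i$ it satisfies
\begin{equation}\label{sand}
a_i-\ve\,d^{3/2-n}\ \le\ u\ \le\ \sum_{j\ge1}(a_j+w_j).
\end{equation}
All the assertions follow from these two bounds.

By the lower bound and (iv), $u\to+\infty$ non-tangentially at every point of $S$. In particular $u>0$, by the strong maximum principle, and $u$ is unbounded near every point of $\mathcal A=\bar S$.

Each $I_t(a_j+w_j)$ is at most $2^{-j}\ve$ and tends to $0$ with $t$. So $u$ has zero trace, and it is a very weak solution by Lemma \ref{trace}. Since $0<\|u\|\le\ve$ and $\ve$ is arbitrarily small, we obtain infinitely many solutions.

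If $x_0\in\partial\Omega\setminus G$, the tip of any non-tangential cone at $x_0$ lies in $L_j$ for all large $j$. By (iii) the series in \eqref{sand} converges uniformly there, and each of its terms tends to $0$ at $x_0$. Hence $u\to0$ non-tangentially at $x_0$.

In the same way, every compact subset of $\bar\Omega\setminus\mathcal A$ lies in $L_j$ for all large $j$. So $u$ extends continuously by $0$ to $\partial\Omega\setminus\mathcal A$, and boundary regularity gives $u\in C^2(\bar\Omega\setminus\mathcal A)$. Thus the singular set is exactly $\mathcal A$. \qed

\medskip\noindent{\bf Remark.}
For $p>\frac{n+1}{n-1}$ we also recover the Sobolev regularity noted in \cite{DMP}: one can arrange that $u\in W^{1,q}_0(\Omega)$ for all $1<q<q_*:=n\frac{p-1}{p+1}$. Indeed, in Lemma \ref{add} we have
\[
a/d\le C\min\big\{\la\gamma^{-n},\,\gamma^{-\frac{p+1}{p-1}}\big\},\qquad Z/d\le Cd^{-1/2}\gamma^{1-n},
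\]
and $q_*\le\frac{2n}{2n-1}$ by \eqref{range}. So for each $q<q_*$ the function $(a+w)/d$ lies in $L^q$, with small norm when $\mu$ and $\la$ are small. Requiring $\|(a_i+w_i)/d\|_{L^{q_i}}\le2^{-i}$, with $q_i\uparrow q_*$, we get $u/d\in L^q$ for all $q<q_*$. Since $|\Delta u|\le\Phi^{p-1}u\le Cd^{-2}u$, interior estimates on a Whitney covering give $\nabla u\in L^q$. Then $\theta_tu\to u$ in $W^{1,q}(\Omega)$, with $\theta_t$ as in Lemma \ref{trace}.

\end{document}
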